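\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bw}{\mathbf w}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\pa}{\partial}

\begin{document}

\title{BLACK RINGS IN 5D HETEROTIC STRING THEORY:\\ NON-ALIGNED CHARGES AND DIPOLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct non-supersymmetric black rings of 5D heterotic supergravity whose electric and dipole charge vectors are not aligned, so that they are not dual to rings of $U(1)^3$ supergravity. For the heterotic string on $T^5$ we give all the fields of a regular 55-parameter family. We prove that the charging transformation preserves global regularity at arbitrary rapidity, provided one linear condition is maintained. Conversely, every regular non-extremal ring with two axial symmetries is such a transform of a $U(1)^3$ ring.
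\end{abstract}

\section{5D effective action and generalized metric}

In five dimensions the toroidally compactified heterotic string is described at tree level by the action \cite{ms}
\begin{equation}\label{action}
I=\int d^5x\sqrt{|G|}\,e^{-\Phi}\Big(R+(\pa\Phi)^2-\tfrac1{12}H^2-\tfrac14F^TMF+\tfrac18{\rm Tr}\,\pa M\,\pa M^{-1}\Big).
\end{equation}
Here $A$ is a column of $n_++n_-$ gauge fields, $F=dA$, $H=dB-\frac12A^TL\wedge F$ and $L={\rm diag}(1_{n_+},-1_{n_-})$. The moduli matrix $M$ is symmetric and positive, with $MLM=L$. Compactification on $T^5$ gives $(n_+,n_-)=(21,5)$. The case $(n,0)$, where $M=1$, is the theory of Ref.~\cite{hm}. The case $(1,1)$ is $U(1)^3$ supergravity with one vector field dualized into $B$.

Let $Z=(v,\ba,\beta)$ consist of a vector, a column of $n_++n_-$ numbers and a covector. The fields are encoded in the quadratic forms
\begin{gather}
\eta(Z,Z)=2\beta(v)+\ba^TL\ba,\qquad
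\cH(Z,Z)=G(v,v)+\hat\ba^TM\hat\ba+G^{-1}(\hat\beta,\hat\beta),\label{gen}\\
\hat\ba=\ba+A(v),\qquad \hat\beta=\beta+\iota_vB-\ba^TLA-\tfrac12A(v)^TLA.\nonumber
\end{gather}
The matrix $S=\eta^{-1}\cH$ obeys $S^2=1$, and $\cH$ is Lorentzian on each of its two eigenspaces.

Let $E$ be the space of constant $Z=(v\,\pa_t,\ba,\beta\,dt)$, written $(v,\ba,\beta)$. It splits as $E_+\oplus E_-$, with coordinates $X_\pm=((v\mp\beta)/\sqrt2,\ba_\pm)$. In terms of Minkowski squares, $\eta=X_+^2-X_-^2$, while flat space has $\cH_\infty=X_+^2+X_-^2$. Let $\Lambda\in SO_0(1,n_+)\times SO_0(1,n_-)$ act on $E$ and fix spatial vectors and covectors. It is known \cite{hs,ms} that
\begin{equation}\label{boost}
\cH'=\cH\circ\Lambda,\qquad e^{-\Phi'}\sqrt{|G'|}=e^{-\Phi}\sqrt{|G|}
\end{equation}
maps stationary solutions to solutions, locally and wherever $G'$ is non-degenerate. This map will take the place of the Harrison transformation used in Ref.~\cite{hm}. We write
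\[
k_0=dt,\qquad k=\Lambda k_0,\qquad W_k=-\cH(k,k)=-G'^{tt}.
\]
The vector $k$ is $\eta$-null and ranges over a product of two hyperboloids.

To read off the fields, put
\begin{gather}
ds^2=-U(dt+\omega)^2+ds_4^2,\qquad A=A_t(dt+\omega)+\bar A,\label{split}\\
B=\tilde\omega\wedge(dt+\tfrac12\omega)-\tfrac12A_t^TL\bar A\wedge(dt+\omega)+\cB.\nonumber
\end{gather}
Define the $E$-valued one-form $\cA=(\omega,\bar A,\tilde\omega)$ and, on $E$,
\[
\cN(Z,Z)=-Uv^2+(\ba+vA_t)^TM(\ba+vA_t)-U^{-1}\big(\beta-\ba^TLA_t-\tfrac12vA_t^TLA_t\big)^2 .
\]
Substitution in (\ref{gen}) shows that (\ref{boost}) reads
\begin{equation}\label{boost4}
\cA'=\Lambda^{-1}\cA,\qquad \cN'=\cN\circ\Lambda,
\end{equation}
with $ds_4^2$, $\cB$ and $e^{-\Phi}\sqrt{|U|}$ unchanged.

The neutral ring \cite{er} was charged in Refs.~\cite{el,ee,hm}, and in Ref.~\cite{ee} it was found that charging can create Dirac--Misner strings. Elvang, Emparan and Figueras \cite{eef} cancelled these against the dipoles of Ref.~\cite{em} and obtained a seven-parameter family in $U(1)^3$ supergravity. Feldman and Pomeransky \cite{fp} presented a nine-parameter family in that theory; see also Refs.~\cite{st,dpv}. They noted that an electric charge can be added for a further vector field, and left further dipoles and the theories with 27 vector fields open. With 27 vector fields one expects $3+27+27=57$ parameters, whereas dualities add only 24 to the nine \cite{la}.

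Supersymmetric rings with general charges are known \cite{gg}. As far as we know, all exact asymptotically flat non-extremal rings of (\ref{action}) found so far are dual to $U(1)^3$ rings. Their charge and dipole vectors $Q=(Q_+,Q_-)$ and $q=(q_+,q_-)$ are then {\it aligned}, meaning $Q_\pm\wedge q_\pm=0$. We remove this restriction in three steps.

\noindent 1) Under one linear condition on $k$, the map (\ref{boost}) preserves the regularity of an arbitrary ring, including the absence of closed timelike curves (Sec.~3).

\noindent 2) Every regular ring arises in this way from a $U(1)^3$ ring (Sec.~4). This is the counterpart for rings of the generating solution for spherical black holes \cite{cy}.

\noindent 3) An explicit regular family with $2(n_++n_-)+3$ parameters follows (Sec.~5).

The use of maximum principles for sigma models in the proofs goes back to Mazur and Weinstein \cite{mw}.

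\section{Regular black rings}

Let $x^a=(t,\psi,\phi)$, the angles having period $2\pi$. We call a solution a {\bf regular ring} if the following conditions hold.

\noindent a) The fields depend only on Weyl coordinates $(\rho,z)$, are smooth for $\rho>0$, and have the form
\begin{gather*}
ds^2=G_{ab}dx^adx^b+e^{2\sigma}(d\rho^2+dz^2),\qquad e^{-\Phi}\sqrt{-\det G_{ab}}=\rho,\\
A=A_adx^a,\qquad B=\tfrac12B_{ab}dx^a\wedge dx^b .
\end{gather*}

\noindent b) At $\rho=0$, $\pa_\phi$ vanishes for $z<z_1$ and on the {\it disc} $z_2<z<z_3$, and $\pa_\psi$ vanishes for $z>z_3$. The fields $G,\Phi,M,F,H$ are smooth on these axes and at $z_3$.

\noindent c) $W\equiv-G^{tt}$ is positive outside the horizon, axes included. Thus $t$ is a time function and there are no closed causal curves there.

\noindent d) The rod $z_1\le z\le z_2$ is a Killing horizon of $\xi=\pa_t+\Omega_\psi\pa_\psi+\Omega_\phi\pa_\phi$ with surface gravity $\kappa>0$. The fields $G,\Phi,M,F,H$ extend smoothly through it in the coordinates $\bar x^a=x^a+\xi^ar_*$, where $r_*=(2\kappa)^{-1}\ln N^2$ and $N^2=1/W$ is smooth with a simple zero.

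\noindent e) In asymptotically Cartesian coordinates, with $r^2\simeq2\sqrt{\rho^2+z^2}$, the fields differ from flat space with $\Phi=0$, $M=1$ by $O(r^{-2})$. For $B$ this holds up to a constant shift of $B_{\psi\phi}$ near each axis. The $r^{-2}$ terms of $G_{tt},A_t,\Phi,M$ have constant coefficients, and these expansions can be differentiated.

We write $\gamma_{ij}$ for the $(\psi,\phi)$ block of $G$, so that $\rho^2W=e^{-2\Phi}\det\gamma$. By e), $\cH|_E=\cH_\infty+\cP/r^2+o(r^{-2})$ with constant $\cP$. Since $S^2=1$, the form $\cP$ pairs only $E_+$ with $E_-$. With $A_t\simeq Q/r^2$ we have
\begin{equation}\label{asym}
W_k\simeq1+\frac{m(k)}{r^2},\qquad m(k)=-\cP(k,k),\qquad \cP(k_0,\ba)=\ba^TLQ .
\end{equation}

The potentials are smooth only in suitable gauges. For a constant $V=(v_0,\ba_0,\beta_0)$ along the Killing directions and a function $\chi$ with $d\chi(v_0)=0$, let
\begin{equation}\label{frame}
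g(V,\chi)Z=Z-d\chi(v)V+\eta(V,Z)\,d\chi-\tfrac12\eta(V,V)\,d\chi(v)\,d\chi .
\end{equation}
This map preserves $\eta$. Replacing $\cH$ by $\cH\circ g$ amounts to the changes $x^a\to x^a+v_0^a\chi$ and $A\to A-\ba_0d\chi$, together with a gauge transformation of $B$.

On an axis of $\pa_\phi$ the form $\iota_\phi F=-dA_\phi$ vanishes. So $A_\phi$ is constant there, and $A$ is smooth once this constant is removed. Then $dB$ is smooth, and the same argument applies to $B_{a\phi}$. On the two semi-infinite axes, e) leaves only a constant $B_{\psi\phi}$, which $g({\rm const}\cdot d\psi,\phi)$ removes. On the disc one also needs $g(f,\phi)$, where
\[
f=\cA_\phi|_{\rm disc}=(0,q,h)\in E .
\]
We call $f$ the {\bf flux vector}; $q$ is the vector of dipole charges. Likewise, smoothness of $F$ and $H$ at the horizon makes first $A(\xi)$ and then $\iota_\xi B$ constant on it. These constants are removed by $g(V,r_*)$ for some $V$ with vector part $\xi$. Hence near every point, $\cH\circ g$ is smooth for some product $g$ of these three kinds of map. We call $g$ a {\it smooth frame}.

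Our explicit seed is the solution of Ref.~\cite{eef}. Let $-1\le x\le1$ and $-1/\nu\le y\le-1$, and let
\begin{gather*}
\sF(u)=1+\lambda u,\quad \sG(u)=(1-u^2)(1+\nu u),\quad \sH_i(u)=1-\mu_iu,\quad \Pi=\sH_1\sH_2\sH_3,\\
C_\lambda^2=\lambda(\lambda-\nu)\frac{1+\lambda}{1-\lambda},\qquad
C_i^2=\mu_i(\mu_i+\nu)\frac{1-\mu_i}{1+\mu_i},\qquad
\Big(\frac{1-\nu}{1+\nu}\Big)^2=\frac{1-\lambda}{1+\lambda}\prod_{i=1}^3\frac{1+\mu_i}{1-\mu_i},
\end{gather*}
with $0<\nu<1$ and $0\le\mu_i<1$. In the formulas for this seed the angles have period $2\pi\sqrt{(1-\lambda)\Pi(-1)}/(1-\nu)$. Put
\begin{gather*}
\psi_\lambda=RC_\lambda\frac{1+y}{\sF(y)}d\psi,\quad \psi_i=RC_i\frac{1+y}{\sH_i(y)}d\psi,\quad
\phi_\lambda=RC_\lambda\frac{1+x}{\sF(x)}d\phi,\quad \phi_i=RC_i\frac{1+x}{\sH_i(x)}d\phi,\\
Y_i=\frac{\sH_i(y)}{\sH_i(x)},\quad c_i=\cosh\alpha_i,\quad s_i=\sinh\alpha_i,\quad
\tau(u)=(1-u)(1+\nu u)\frac{d}{du}\ln\frac{\sF\sH_3}{\sH_1\sH_2}.
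\end{gather*}
Choose unit vectors $\be_\pm\in\mathbb R^{n_\pm}$ and set $\mathbf l_{1,2}=(\be_+\pm\be_-)/\sqrt2$. In the variables (\ref{split}), the solution of Ref.~\cite{eef} with $\alpha_1=\alpha_2=0$ has $A_t=0$ and
\begin{equation}\label{seed}
\begin{gathered}
U=\frac{\sF(y)}{\sF(x)Y_3},\qquad e^{-\Phi}=\frac{Y_3}{D_3\sqrt{Y_1Y_2}},\qquad D_3=c_3^2-s_3^2\,\frac{UY_3^2}{Y_1Y_2},\\
ds_4^2=\frac{R^2D_3\,\sF(x)\sH_3(x)\sH_1(y)\sH_2(y)}{(x-y)^2}
\Big[\frac{dx^2}{\sG(x)}-\frac{dy^2}{\sG(y)}+\frac{\sG(x)\,d\phi^2}{\sF(x)\Pi(x)}-\frac{\sG(y)\,d\psi^2}{\sF(y)\Pi(y)}\Big],\\
\omega=c_3\psi_\lambda+s_3\phi_3,\qquad \tilde\omega=c_3\psi_3+s_3\phi_\lambda,\\
\bar A=(c_3\phi_1-s_3\psi_2)\,\mathbf l_1+(c_3\phi_2-s_3\psi_1)\,\mathbf l_2,\\
\cB=-c_3s_3R^2\,\frac{(1+y)\tau(x)+(1+x)\tau(y)}{2(x-y)}\,d\psi\wedge d\phi .
\end{gathered}
\end{equation}
The matrix $M$ has eigenvalue $Y_2/Y_1$ on $\mathbf l_1$, $Y_1/Y_2$ on $\mathbf l_2$, and $1$ on the complement. The two-form $\cB$ integrates the dual of the third electric field, which is
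\[
d\cB-\tfrac12\eta(\cA\wedge d\cA)=\frac{c_3s_3R^2}{(x-y)^2}\big[(1+y)\tau(y)\,dx-(1+x)\tau(x)\,dy\big]\wedge d\psi\wedge d\phi .
\]
For $n_-=0$ take $\mu_1=\mu_2$ and $C_1=C_2$, so that $\be_-$ drops out.

The general member of the family of Ref.~\cite{eef} is the transform of (\ref{seed}) with
\begin{equation}\label{keef}
k=(-s_1s_2,\ c_1s_2\mathbf l_1+s_1c_2\mathbf l_2,\ c_1c_2).
\end{equation}
The condition for the absence of Dirac--Misner strings, Eq.~(2.22) there, is
\begin{equation}\label{dm}
\eta\big(k,\cA_\phi|_{x=1}\big)=0 .
\end{equation}
Given (\ref{dm}), that paper shows that the solution is asymptotically flat, with regular axes and horizon.

We check c), and the simple zero of $N^2$, for small $\alpha_i$. The function $W=1/U-|\omega|_4^2$ has a possible pole at $\sF(y)=0$. The residues of its two terms there are both $c_1^2c_2^2$ times their values at $\alpha_i=0$, which cancel. So $(1+\nu y)W$ is continuous on the closed $(x,y)$ rectangle, jointly with the parameters. At $\alpha_i=0$,
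\[
\frac{(1+\nu y)W}{Y_3\sF(x)}=\frac1{\sF(y)}\Big[1+\nu y+C_\lambda^2\,\frac{(1+y)(x-y)^2}{(1-y)\sF(x)^2}\Big]\ \ge\ \frac{1-\lambda\nu-(\lambda-\nu)y}{1-\lambda^2}>0,
\]
because the middle expression is non-increasing in $x$ and the bound is its value at $x=1$. By compactness these are regular rings for small $\alpha_i$.

\section{Charging a regular black ring}

Take any regular ring. Let $\cC$ be the connected component containing $k_0$ of the set of $k=\Lambda k_0$ with $\eta(k,f)=0$. Let $\zeta=\eta(k,V)$.

\medskip\noindent{\bf Result 1.} {\it If $k\in\cC$, the transform (\ref{boost}) is a regular ring with flux vector $\Lambda^{-1}f$. Moreover $\zeta>0$, and the mass, surface gravity, angular velocities and Einstein-frame horizon area are}
\begin{equation}\label{thermo}
\mathsf M'=\mathsf M+\frac{\pi}{4G_5}\big(m(k)-m(k_0)\big),\qquad \kappa'=\kappa/\zeta,\qquad \Omega'=\Omega/\zeta,\qquad \mathsf A'=\zeta\mathsf A .
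\end{equation}

The proof has four steps.

\medskip\noindent{\it Smooth frames.} Since $\Lambda$ fixes $d\psi$, $d\phi$ and $dr_*$, Eq.~(\ref{frame}) gives $\Lambda^{-1}g(V,\chi)\Lambda=g(\Lambda^{-1}V,\chi)$. If $g$ is a smooth frame, then
\[
\cH'\circ(\Lambda^{-1}g\Lambda)=(\cH\circ g)\circ\Lambda
\]
is smooth, because $\Lambda$ is constant and does not act on spatial components. So $\cH'$ is smooth in the frames built from $\Lambda^{-1}f$ and $\Lambda^{-1}V$.

The $\pa_t$ component of $\Lambda^{-1}f$ is $\eta(k,f)$. If it were non-zero, the frame on the disc would shift $t$ by a multiple of $\phi$, which is a Dirac--Misner string. It vanishes on $\cC$. Then $g(f,\phi)k=k$, so $W_k$ is smooth on the axes and $\zeta$ is the same in all patches. The vector part of $\Lambda^{-1}V$ is $\xi'=\zeta\pa_t+\Omega_\psi\pa_\psi+\Omega_\phi\pa_\phi$, so the new ingoing coordinates are $x^a+\xi'^ar_*$.

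At the horizon $g(V,r_*)k=k+\zeta\,dr_*$. Hence $-W_k+\zeta^2|dr_*|^2$ is smooth. Comparing with $k=k_0$, for which $\zeta=1$, we find
\begin{equation}\label{hor}
W_k=\zeta^2W+{\rm smooth},\qquad N^2|dr_*|^2\to1 .
\end{equation}
Let $\bar X$ be the orbit space of the exterior together with the horizon and a point at infinity. It is compact, and $W_k/W$ is continuous on $\cC\times\bar X$. This ratio equals $\zeta^2$ on the horizon and $1$ at infinity.

\medskip\noindent{\it A differential inequality.} On the components along the three Killing directions, the field equations give $\nabla\cdot(S\nabla S)=0$ \cite{ms}. Here $\nabla$ refers to flat $\mathbb R^3$ with cylindrical coordinates $(\rho,z)$. Using $S^2=1$ we get $\Delta S=\nabla S\,S\cdot\nabla S$. With $Y=(\nabla S)k$ this gives $\Delta W_k=-\cH(Y,Y)$.

Since $k$ is null and $S\nabla S$ is $\eta$-antisymmetric,
\[
\cH(k,k)=\cH(Sk,Sk)=-W_k,\qquad \cH(k,Sk)=\cH(k,Y)=0,\qquad \cH(Sk,Y)=-\nabla W_k .
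\]
Where $W_k>0$, the vectors $k$ and $Sk$ span a negative plane. The form $\cH$ has only two negative directions, so it is positive on the orthogonal complement. Writing $Y=(\nabla W_k/W_k)Sk+Y_\perp$, we obtain
\begin{equation}\label{super}
\Delta\ln W_k=-\cH(Y_\perp,Y_\perp)/W_k\le0 .
\end{equation}

\medskip\noindent{\it Positivity for every $k\in\cC$.} Let $\cC^+$ be the set of $k\in\cC$ with $W_k/W>0$ on $\bar X$. It contains $k_0$, and it is open by compactness. Fix $z_1<z'<z''<z_2$ and put
\[
u_0=\int_{z'}^{z''}\frac{d\tilde z}{\sqrt{\rho^2+(z-\tilde z)^2}}>0 .
\]
This function is harmonic off the segment $[z',z'']$. Near the segment $e^{u_0}\le{\rm const}/\rho^2$, and near its midpoint $e^{u_0}$ is comparable to $\rho^{-2}$. So is $W$ along the whole segment, since $\rho^2W=e^{-2\Phi}\det\gamma$.

For $k\in\cC^+$ the function $\ln W_k-u_0$ is therefore superharmonic for $\rho>0$, bounded below, and tends to zero at infinity. A line is a polar set in $\mathbb R^3$, so such a function extends superharmonically across the axis \cite{ag}. The minimum principle gives
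\begin{equation}\label{lower}
W_k\ge e^{u_0}\ge1 .
\end{equation}
Approaching the midpoint of the segment and using (\ref{hor}), we also get $\zeta^2\ge c$ for some $c>0$ independent of $k$. Both bounds survive limits, so $\cC^+$ is closed. Hence $\cC^+=\cC$, and $\zeta>0$ by continuity.

\medskip\noindent{\it Recovering the fields.} Suppose that at some point a covector $\beta_0$ has $\cH'(\beta_0,\beta_0)<0$. Split covectors as $\beta=\beta_++\beta_-$ along the eigenspaces of $S'$. Since $\eta$ vanishes on covectors,
\[
\cH'(\beta,\tilde\beta)=2\cH'(\beta_+,\tilde\beta_+)=2\cH'(\beta_-,\tilde\beta_-).
\]
If $\beta_+=0$, then $\beta_-$ is null and orthogonal to the timelike vector $\beta_{0-}$, so $\beta=0$. Thus the covectors embed in a Lorentzian space as a subspace containing a timelike vector. Therefore $G'^{-1}$, the restriction of $\cH'$ to covectors, is non-degenerate and Lorentzian. Equations (\ref{gen}) and (\ref{boost}) then determine smooth $G',A',B',M',\Phi'$.

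Off the horizon we take $\beta_0=dt$ and use (\ref{lower}). On the horizon, (\ref{hor}) gives
\[
G'^{-1}(dN^2,dN^2)=0,\qquad G'^{-1}(dN^2,d\bar x^a)=2\kappa\xi'^a .
\]
As $\zeta\ne0$, the plane spanned by $dN^2$ and $d\bar t$ is indefinite and contains a suitable $\beta_0$. The horizon is null with normal $\xi'$, and $N'^2/N^2$ is smooth and positive. This proves b), c) and d), with $\kappa'$ and $\Omega'$ as stated.

Conditions a) and e) hold because $\Lambda$ acts only on $E$ and preserves $\cH_\infty$. On the horizon $\kappa=N/(\rho e^\sigma)$, so $\mathsf A=4\pi^2\int\rho\sqrt We^\sigma dz=4\pi^2(z_2-z_1)/\kappa$. This gives $\mathsf A'$. Finally, if $\Phi\simeq\Phi_2/r^2$, the Einstein metric $e^{-2\Phi/3}G$ has $8G_5\mathsf M/3\pi=m+\frac23\Phi_2$. The invariance of $e^{-\Phi}\sqrt U$ keeps $\Phi_2+m/2$ fixed, which gives $\mathsf M'$ and completes the proof.

\section{Reduction to aligned charges}

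Let $\cK$ be the identity component of the group of those $\Lambda$ that fix $f$. Its orbit $\cK k_0$ lies in $\cC$. By Result 1, all of $\cK$ acts on regular rings, without changing $q$.

\medskip\noindent{\bf Result 2.} {\it Every regular ring of (\ref{action}) is a $\cK$-transform of a regular ring whose gauge fields and moduli involve at most one direction in $\mathbb R^{n_+}$ and one in $\mathbb R^{n_-}$. The latter is a solution of $U(1)^3$ supergravity, and can be taken to be a ring of least mass on the orbit.}

\medskip\noindent{\it The mass grows without bound along the orbit.} By (\ref{super}) and (\ref{lower}), $\ln W_k$ is non-negative and superharmonic on $\mathbb R^3$. Let $\bar u(\varrho)$ be its mean over the sphere $\rho^2+z^2=\varrho^2$. Then $\varrho\bar u$ is concave and non-negative on $(0,\infty)$, hence non-decreasing. By (\ref{asym}),
\begin{equation}\label{mean}
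0\le\bar u(\varrho)\le m(k)/(2\varrho) .
\end{equation}
Suppose that $k_j\to\infty$ in $\cC$ while $m(k_j)$ stays bounded. A subsequence of $k_j/|k_j|$ converges to some non-zero $k_\infty=(v,\ba,\beta)$, with $W_{k_\infty}\ge0$. If $W_{k_\infty}$ were positive on a closed ball, $\ln W_{k_j}$ would diverge uniformly there, contrary to (\ref{mean}). So $\cH(k_\infty,k_\infty)\equiv0$.

Write $G_{ab}dx^adx^b=-N^2dt^2+\gamma_{ij}(dx^i-N^idt)(dx^j-N^jdt)$. The last identity becomes
\[
N^2v^2+\frac{(\hat\beta_t+N^i\hat\beta_i)^2}{N^2}=v^2\gamma_{ij}N^iN^j+\hat\ba^TM\hat\ba+\gamma^{ij}\hat\beta_i\hat\beta_j .
\]
Near the middle of the horizon rod, $N^i$, $\hat\ba$, $\hat\beta_a$, $M$ and $\gamma^{\pm1}$ are smooth functions of $(N^2,z)$. The right side is bounded, so $\hat\beta_t+N^i\hat\beta_i$ vanishes on the horizon and the left side is $O(N^2)$. Then $vN^i$, $\hat\ba$ and $\hat\beta_i$ vanish on the horizon, so the right side is $O(N^4)$. This forces $v=0$. Now $\hat\ba=\ba$ is constant, so $\ba=0$, and then $\hat\beta=\beta\,dt$ gives $\beta=0$. This contradicts $k_\infty\neq0$. Hence $m\to\infty$ as $k\to\infty$ in $\cC$.

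\medskip\noindent{\it The minimum is aligned.} On each hyperboloid the orbit $\cK k_0$ is a point, a sphere, a horosphere, an equidistant hypersurface or the whole space. So the orbit is closed, and $m$ attains a minimum on it. Transform the ring so that this minimum is at $k_0$.

If $q_\pm=0$, then $Q_\pm\wedge q_\pm=0$ trivially. Otherwise let $p_\pm\in E_\pm$ have coordinates $(|q_\pm|^2,\mp hq_\pm/\sqrt2)$, so that $\eta(p_\pm,f)=0$. For any unit vector $\be\in\mathbb R^{n_\pm}$ orthogonal to $q_\pm$, the map
\begin{equation}\label{T}
TZ=\eta(p_\pm,Z)\,\be-\eta(\be,Z)\,p_\pm
\end{equation}
is a generator of $\cK$, and $Tk_0=|q_\pm|^2\be/\sqrt2$. By (\ref{asym}), the derivative of $m$ along $T$ is $-\sqrt2|q_\pm|^2\be^TLQ$. It vanishes at the minimum, so $Q_\pm$ is parallel to $q_\pm$.

\medskip\noindent{\it Directions without charge or dipole decouple.} Let $\be\in\mathbb R^{n_\pm}$ be a unit vector orthogonal to both $Q_\pm$ and $q_\pm$. Put $\alpha=\be^TLA$. This one-form is smooth on all the axes because $\be\cdot q_\pm=0$. The Maxwell equation says that
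\[
\mathcal J=e^{-\Phi}\big(\be^TM\,{*F}\pm\alpha\wedge{*H}\big)
\]
is closed, for the appropriate sign. Define $s$ by $ds=\iota_\psi\iota_\phi\mathcal J$. Condition a) implies $\iota_\psi\iota_\phi{*H}=0$, so the gauge change at the horizon does not affect $ds$, and $s$ is smooth there.

The function $s$ is constant on each of the two connected components of the axis. The difference of the constants is proportional to the flux of $\mathcal J$ at infinity, hence to $\be^TQ=0$. We therefore take $s=0$ on all the axes.

In Ref.~\cite{sen} it was shown that reduction to three dimensions along spacelike Killing vectors gives a sigma model for a positive symmetric matrix $\mathcal M$. It is the spacelike version of the model used in Ref.~\cite{hm}. Reducing along $\pa_\psi$ and $\pa_\phi$, the diagonal entry in the direction $\be$ is
\[
\mathcal M_{\be\be}=\be^TM\be+\gamma^{ij}\alpha_i\alpha_j+\frac{e^{2\Phi}s^2}{\det\gamma},
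\]
up to the normalization of $s$. The equation $\nabla\cdot(\mathcal M^{-1}\nabla\mathcal M)=0$ gives $\Delta\mathcal M=\nabla\mathcal M\,\mathcal M^{-1}\nabla\mathcal M\ge0$. So $\mathcal M_{\be\be}$ is subharmonic for $\rho>0$.

It is bounded on compact sets, since $\alpha$ is smooth on the axes and $s$ is a smooth invariant function vanishing on them. At infinity $\mathcal J=O(r^{-3})$, and integration from the nearest axis gives $s^2/\det\gamma=O(r^{-4})$. Thus $\mathcal M_{\be\be}\to1$ at infinity, and the maximum principle gives $\mathcal M_{\be\be}\le1$.

On the other hand, $M=\exp X$ with $X$ symmetric and anticommuting with $L$. So $\be^TM\be=\be^T(\cosh X)\be\ge1$, with equality only if $M\be=\be$. We conclude that $M\be=\be$, $\alpha_\psi=\alpha_\phi=0$ and $s=0$. The equation $ds=0$ now reduces to $G^{tt}d\alpha_t=0$, so $\alpha\equiv0$.

For the ring of least mass this removes all but at most one direction in each of $\mathbb R^{n_\pm}$. Result 2 follows by transforming back.

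\section{The new field configurations}

We first count parameters. Take a regular $U(1)^3$ ring with
\begin{equation}\label{nondeg}
m(k_0)\,|q_\pm|^2\mp h\,q_\pm\cdot Q_\pm\ne0 .
\end{equation}
Rotations in $SO(n_+)\times SO(n_-)$ change the transverse components of $q_\pm$ arbitrarily at first order. The generator (\ref{T}) leaves $q$ fixed, and by (\ref{asym}) it changes the transverse charge at the rate
\[
\delta(\be^TLQ)=\cP(Tk_0,\be)+\cP(k_0,T\be)=-\tfrac1{\sqrt2}\big(m(k_0)|q_\pm|^2\mp h\,q_\pm\cdot Q_\pm\big).
\]
The reflection $\be\to-\be$ fixes the seed and reverses $T$. So the mass, the spins and all other charges and dipoles are unchanged at first order, and the Jacobian is block triangular.

Thus the transverse components of $Q_\pm$ and $q_\pm$ are new independent parameters. A $d$-parameter family of seeds gives a family of regular rings with $d+2(n_+-1)+2(n_--1)$ parameters, the last term being absent if $n_-=0$. The lengths $|Q_\pm\wedge q_\pm|$ are invariant under the dualities that preserve $M=1$ at infinity. When one of them is non-zero, the ring is not dual to a $U(1)^3$ solution.

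\medskip\noindent{\bf Result 3.} {\it Fix $R,\nu,\mu_i$ with $C_1/(1-\mu_1)+C_2/(1-\mu_2)\neq0$, and let $|\alpha_3|$ be small enough. Then the transform of (\ref{seed}) by any $\Lambda$ obeying (\ref{dm}) is a regular ring. These rings form a family with $2(n_++n_-)+3$ parameters, that is, {\bf 55 parameters} for the heterotic string on $T^5$ and $2n+3$ for the theory of Ref.~\cite{hm}.}

\medskip
Indeed, for small $\alpha_3$ the $E_+$ part of $\cA_\phi|_{x=1}$ is spacelike. Its product with the points of the first hyperboloid takes every real value, on connected level sets. So the set (\ref{dm}) is connected. It contains a point (\ref{keef}) with small $\alpha_1=\alpha_2$, which is a regular ring by Sec.~2. Result 1, applied to that ring, covers the whole set.

The seeds of Ref.~\cite{eef} have $d=7$, or $d=5$ when two gauge fields are equal. For small $\alpha_i$ and $q_\pm\ne0$ they obey (\ref{nondeg}), because $m>0$ by (\ref{lower}) and $h,Q\to0$. This gives the count.

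All fields follow algebraically from (\ref{split}), (\ref{boost4}) and (\ref{seed}). The forms $ds_4^2$ and $\cB$ are unchanged, $\cA'=\Lambda^{-1}\cA$, and
\begin{gather*}
U'=-\frac1{\cN(k,k)},\qquad e^{-\Phi'}=e^{-\Phi}\sqrt{U/U'},\\
\ba^TLA_t'=U'\cN(k,\Lambda\ba),\qquad \ba^TM'\ba=\cN(\Lambda\ba,\Lambda\ba)+\frac{(\ba^TLA_t')^2}{U'} .
\end{gather*}

We write them out for the theory of Ref.~\cite{hm}. Take $\mu_1=\mu_2$ and $C_1=C_2$, so that $\bar A=\sqrt2(c_3\phi_1-s_3\psi_1)\be_+$. Boost with rapidity $2\alpha$ along a unit vector $\bw\in\mathbb R^n$, and put $c=\cosh\alpha$, $s=\sinh\alpha$. Then $k=(-s^2,-\sqrt2\,sc\,\bw,c^2)$ and
\begin{gather*}
D=c^2-s^2U,\qquad U'=\frac U{D^2},\qquad e^{-\Phi'}=De^{-\Phi},\qquad A_t'=\sqrt2\,sc\,\frac{1-U}D\,\bw,\\
\omega'=c^2\omega-s^2\tilde\omega-\sqrt2\,sc\,\bw\cdot\bar A,\qquad
\tilde\omega'=c^2\tilde\omega-s^2\omega+\sqrt2\,sc\,\bw\cdot\bar A,\\
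\bar A'=\bar A+\big[\sqrt2\,sc\,(\tilde\omega-\omega)+2s^2\,\bw\cdot\bar A\big]\bw .
\end{gather*}
Condition (\ref{dm}) fixes the angle between $\bw$ and $\be_+$:
\[
\frac{2sc\,C_1}{1-\mu_1}\;\bw\cdot\be_+=\Big(\frac{c^2C_3}{1-\mu_3}-\frac{s^2C_\lambda}{1+\lambda}\Big)\tanh\alpha_3 .
\]
The electric charge vector is
\[
Q=2\sqrt2\,sc\,R^2\,\frac{(1+\mu_1)^2(\lambda+\mu_3)}{1-\nu}\,\bw ,
\]
and $Q\wedge q$ is a non-zero multiple of $\bw\wedge\be_+$ whenever $sC_1\ne0$. The aligned rings of Ref.~\cite{eef} are the endpoints $\bw\cdot\be_+=\pm1$. Setting $\mu_i=\alpha_3=0$ gives the charged ring of Ref.~\cite{el}.

The explicit family is two parameters short of the expected 57, because its seed has seven parameters rather than nine. If the family of Ref.~\cite{fp} contains an open nine-parameter set of regular rings obeying (\ref{nondeg}), the same formulas give all 57, and $2n+5$ for the theory of Ref.~\cite{hm}. That paper checks the field equations numerically and does not analyse global regularity. We have not established this regularity either, so the count of 57 is conditional. Results 1--3 do not depend on it. In particular, Result 2 shows that within the class of Sec.~2 no seed outside $U(1)^3$ supergravity is needed.

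\end{document}
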